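\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\bO}{\bm{O}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{A short proof of the criterion for proper condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Buchholz has characterized the states of a Bose field whose primary
components contain a proper (infinitely occupied) condensate. His
criterion rests on a central projection, which has been obtained from
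central sequences and, recently, from ideals in the algebra of
observables. In this article it is derived from a single elementary
operator inequality. The passage from macroscopic occupation to proper
condensation is likewise reduced to one inequality, which gives the
optimal bound on the weight of the condensed components. An example
shows that the criterion does not extend to components whose infinitely
occupied wave functions vary without restriction.
\end{abstract}

\section{Introduction}

\noindent
We give in this article a short proof of Buchholz's criterion for proper
Bose-Einstein condensates \cite[Prop.~2.1]{Bu1}. It concerns a state
$\omega$ on the algebra $\fA$ of observables of a Bose field and the
operator $N(f) = a^*(f)a(f)$, which counts the particles with wave
function $f$. The criterion says that $f$ is infinitely occupied in a
non-negligible set of primary components of $\omega$ iff
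\be \label{e.crit}
\limsup_{\mu \rightarrow \infty} \, \mu \,
\omega\big((\mu + N(f))^{-1}\big) < 1 \, ,
\ee
and that the weight of these components is the expectation value of a
central projection. The work lies in producing this projection.

\medskip
Two proofs are known to us. The original one shows, by a commutator
estimate of order $\mu^{-1/2}$, that the operators
$\mu(\mu + N(f))^{-1}$ form a central sequence. The resolvent equation
then identifies their strong limit as a projection, and a further step
leads back from the limit to the resolvents. The recent proof
\cite[Lemma~2.4, Prop.~2.5]{Bu3} shows that the closed left and right
ideals generated by a resolvent $A$ of $N(f)$ coincide. For each member
$R$ of a generating set of $\fA$, taken from \cite{BuYn}, it solves the
equation $AR = BA$ by repeated commutations and verifies by an
approximation argument that $B$ belongs to $\fA$. (That article also
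treats an extension of $\fA$, which is considered neither in \cite{Bu1}
nor here.)

\medskip
Our observation is that one needs neither a central sequence nor such an
equation. It is enough that
\[
R^* A R \leq c \, A
\]
for the single operator $A = (1 + N(f))^{-1}$ and each resolvent $R$ of
the field, with any finite constant $c$. This holds on Fock space because
Weyl operators merely shift $a(f)$ by a number. The inequality persists in
every representation, where it says that $R$ maps the kernel of $A$ into
itself. The projection onto that kernel is the required central
projection. So there is no commutator to estimate, no auxiliary operator
to locate in the algebra, and no limit to identify as a projection.

\medskip
The idea of working with invariant kernels is due to Buchholz and
Grundling, who applied it to the resolvents of the field operators
\cite[Thm.~4.1]{BuGr}. The proof in \cite{Bu3}, which is closest to ours,
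carries it over to number operators. Trading a factorization for an
inequality is a familiar device \cite{Do}, and our bound on the Weyl
operators is an operator form of Peetre's inequality.

\medskip
The complete proof of the criterion is contained in Sect.~2. In Sect.~3
the same method is applied to the regular wave functions. Sect.~4 treats
the other principal result of \cite{Bu1}, which links proper condensates
to the Onsager-Penrose criterion. After brief conclusions, an appendix
shows why the condensed components must be taken to share a wave function.

\section{Identification of the condensed components}

\noindent
Let $\cF$ be the bosonic Fock space over $L^2(\RR^s)$ and let
$\phi(g) = 2^{-1/2}(a^*(g) + a(g))$ be the selfadjoint field operators.
The resolvent algebra $\fR$ is the C*-algebra generated by
\[
R(\lambda,g) \doteq (i\lambda + \phi(g))^{-1} = R(-\lambda,g)^* \, ,
\qquad \lambda \in \RR \backslash \{0\} \, , \ g \in L^2(\RR^s) \, .
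\]
Its elements which preserve the particle number form the algebra of
observables $\fA$. This algebra contains the resolvents of $N(f)$
\cite[Sect.~2]{Bu2}, in particular $A(f) \doteq (1 + N(f))^{-1}$. A state
on $\fA$ is \textit{primary} if its GNS representation generates a factor.
We recall the basic notion of \cite{Bu1}.

\medskip \noindent
\textbf{Definition:} \ A function $f$ is \textit{infinitely occupied} in a
primary state $\varphi$ if
\be \label{e.def}
\varphi\big((\mu + N(f))^{-1}\big) = 0 \, , \quad \mu > 0 \, .
\ee
If this happens for some $f \in L^2(\bO)$, then $\varphi$ contains a
\textit{proper condensate} in the region $\bO \subset \RR^s$.

\medskip
The criterion refers to the central decomposition of a state $\omega$,
\be \label{e.dec}
\omega(B) = \int_X \! d\nu(x) \, \omega_x(B) \, , \quad B \in \fA \, .
\ee
We use only that $\nu$ is a probability measure, that the $\omega_x$ are
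primary, and that the integrands are measurable.\footnote{Since $\fA$ is
not separable, the decomposition is understood in the usual way: the
central measure vanishes on Baire sets containing no primary state
\cite[Sect.~3.1]{Sa}, so it induces a probability measure on the set of
primary states.} The following lemma is the only place where the
canonical commutation relations enter the proof.

\begin{lemma} \label{l.main}
Let $A = A(f)$ and $R = R(\lambda,g)$. Then $R^* A R \leq c \, A$ for some
$c < \infty$.
\end{lemma}

\begin{proof}
The Weyl operators $W_t = e^{it\phi(g)}$ preserve the domain of $a(f)$ and
satisfy $W_t \, a(f) \, W_t^* = a(f) - tz$, where
$z = i \, 2^{-1/2} \langle f, g \rangle$. The quadratic form of $1 + N(f)$
is $\|\Psi\|^2 + \|a(f)\Psi\|^2$, so the triangle inequality gives
\[
W_t \, (1 + N(f)) \, W_t^* \leq (1 + |tz|)^2 \, (1 + N(f)) \, .
\]
Inversion reverses the order, hence $A \leq (1 + |tz|)^2 \, W_t A W_t^*$,
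that is,
\[
\| A^{1/2} \, W_t \Psi \| \leq (1 + |tz|) \, \| A^{1/2} \Psi \| \, ,
\quad \Psi \in \cF \, .
\]
Since $R = (i\lambda)^{-1} \int_0^\infty \! dt \, e^{-t} \, W_{t/\lambda}$,
we get
$\| A^{1/2} R \Psi \| \leq
|\lambda|^{-1} (1 + |z/\lambda|) \, \| A^{1/2} \Psi \|$.
\end{proof}

The criterion now follows by functional calculus.

\begin{proposition} \label{p.main}
Let $\omega$ be a state on $\fA$ with GNS representation
$(\pi,\cH,\Omega)$, let $f \in L^2(\RR^s)$, and let $X_f$ be the set of
all $x \in X$ such that $f$ is infinitely occupied in $\omega_x$. The
projection $Z_f$ onto the kernel of $\pi(A(f))$ lies in the center of
$\pi(\fA)''$, and
\be \label{e.main}
\nu(X_f) = \langle \Omega, Z_f \, \Omega \rangle
= 1 - \lim_{\mu \rightarrow \infty} \mu \,
\omega\big((\mu + N(f))^{-1}\big) \, .
\ee
In particular, a non-negligible set of components contains a proper
condensate in $\bO$, with a common function in \eqref{e.def}, iff
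\eqref{e.crit} holds for some $f \in L^2(\bO)$.
\end{proposition}

\begin{proof}
Put $A = A(f)$. Extend $\omega$ to a state on $\fR$ by the Hahn-Banach
theorem, and let $\rho$ be the GNS representation of the extension. Then
$\pi$ is the restriction of $\rho \upharpoonright \fA$ to
$\cH = \overline{\rho(\fA)\Omega}$. If $\rho(A)\Psi = 0$, the lemma gives
for each generator $R$ of $\fR$
\[
\| \rho(A)^{1/2} \rho(R) \Psi \|^2
\leq c \, \langle \Psi, \rho(A) \Psi \rangle = 0 \, .
\]
So $\ker \rho(A)$ is invariant under $\rho(\fR)$, and
$\ker \pi(A) = \cH \cap \ker \rho(A)$ is invariant under $\pi(\fA)$. Thus
$Z_f$ commutes with $\pi(\fA)$. Being a spectral projection of $\pi(A)$,
it is central.

\medskip
Let $w(\omega)$ denote the right-hand side of \eqref{e.main}. We have
$\mu (\mu + N(f))^{-1} = h_\mu(A)$, where
$h_\mu(r) = \mu r/(\mu r + 1 - r)$ is continuous on $[0,1]$, vanishes at
$r = 0$, and increases to $1$ elsewhere as $\mu \rightarrow \infty$. The
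spectral theorem therefore gives
$w(\omega) = \langle \Omega, Z_f \, \Omega \rangle$.

\medskip
Apply this to a primary state $\omega_x$, for which the central projection
is $1$ or $0$. In the first case $A$ and all $h_\mu(A)$ are represented
by $0$, so \eqref{e.def} holds and $w(\omega_x) = 1$. In the second case
$w(\omega_x) = 0$, so \eqref{e.def} fails. Hence $x \mapsto w(\omega_x)$
is the characteristic function of $X_f$, and monotone convergence in
\eqref{e.dec} yields
$w(\omega) = \int \! d\nu(x) \, w(\omega_x) = \nu(X_f)$.
\end{proof}

\noindent
\textbf{Remark:} \ Every $C_0$-function of $N(f)$ is a continuous function
of $A(f)$ vanishing at $0$. It is therefore represented by $0$ in the GNS
representation of $\omega_x$ for each $x \in X_f$.

\medskip
This proves \cite[Prop.~2.1]{Bu1}. The projection $Z$ constructed there is
$Z_f$, since $\pi(h_\mu(A))$ converges strongly to $1 - Z_f$. The wording
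in \cite{Bu1} leaves implicit that the components share the function $f$.
Admitting countably many functions changes nothing, since $\nu$ is
countably additive. If the function may depend on the component without
restriction, condition \eqref{e.crit} is of course still sufficient. But
it is then no longer necessary, as we show in the appendix.

\section{Application to regular wave functions}

\noindent
A function $f$ is called \textit{regular} for $\omega$ if the quantity
\eqref{e.main} is $0$. Since $Z_f$ is central and $\Omega$ is cyclic, this
means that $Z_f = 0$. It was shown in \cite[Lemma~2.2]{Bu1}, by another
commutator estimate, that the regular functions form a complex subspace.
This fact can also be read off from an inequality. We use the operators
$e^{-\varepsilon N(f)}$, $\varepsilon > 0$. They are continuous functions
of $A(f)$ which vanish only at $0$, so they belong to $\fA$ and have the
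same kernel as $A(f)$ in every representation.

\begin{lemma} \label{l.second}
Let $h$ lie in the complex span $L$ of $f,g \in L^2(\RR^s)$. There is some
$\varepsilon > 0$ such that
\be \label{e.second}
e^{-N(g)} \, e^{-N(f)} \, e^{-N(g)} \leq e^{-\varepsilon N(h)} \, .
\ee
\end{lemma}

\begin{proof}
On the $n$-particle space $\cF_n$, the operator $e^{-N(f)}$ is the $n$-th
tensor power of $C_f \doteq e^{-|f\rangle\langle f|}$. Tensor powers
preserve the order of positive operators, so it suffices to show that
$C_g C_f C_g \leq C_h^{\, \varepsilon}$. Both sides leave $L$ invariant
and equal $1$ on $L^\perp$. Now $C_f$ fixes the vectors orthogonal to $f$
and strictly shortens all others, and likewise for $g$. Hence
$C_g C_f C_g$ has norm less than $1$ on the finite dimensional space $L$,
whereas $C_h^{\, \varepsilon}$ tends to $1$ as $\varepsilon \searrow 0$.
\end{proof}

If $f$ and $g$ are regular, $\pi$ maps the left-hand side of
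\eqref{e.second} to an injective positive operator. The same is then true
of the right-hand side, so every $h \in L$ is regular.

\medskip \noindent
\textbf{Remark:} \ For $h = f$, relation \eqref{e.second} shows directly
that $\ker \pi(A(f))$ is invariant under all $\pi(e^{-N(g)})$. If one
takes for granted, as in \cite{Bu3}, that the resolvents of the number
operators generate $\fA$, the centrality of $Z_f$ thus reduces to a
comparison of $2 \times 2$ matrices. The proof in Sect.~2 does not need
this information about $\fA$.

\section{From macroscopic occupation to proper condensates}

\noindent
We turn to sequences of states in which a fixed wave function is
macroscopically occupied in the sense of Onsager and Penrose \cite{PeOn}.
According to \cite[Prop.~4.2]{Bu1}, they have limit points with condensed
components. The proof given there splits the spectrum of $N(f)$ into two
parts and obtains half of the bound below. The splitting can be omitted.

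\begin{proposition}
Let $\omega_n$ be $n$-particle states, $n \in \NN$, and let $f$ be a
normalized function with
$\limsup_n \, \omega_n(N(f))/n \geq \delta > 0$. The sequence has a
weak-$*$ limit point $\omega$ on $\fA$ for which $\nu(X_f) \geq \delta$.
Thus components of total weight at least $\delta$ contain a proper
condensate, and their GNS representations annihilate all $C_0$-functions
of $N(f)$.
\end{proposition}

\begin{proof}
On $\cF_n$ one has $0 \leq N(f) \leq n$, hence for $\mu > 0$
\[
1 - \mu \, \omega_n\big((\mu + N(f))^{-1}\big)
= \omega_n\big(N(f) \, (\mu + N(f))^{-1}\big)
\geq \frac{\omega_n(N(f))}{\mu + n} \, .
\]
Let $\omega$ be any limit point of a subsequence along which
$\omega_n(N(f))/n$ tends to its upper limit. Then
$1 - \mu \, \omega((\mu + N(f))^{-1}) \geq \delta$ for all $\mu$, so
Proposition~\ref{p.main} and the remark following it apply.
\end{proof}

The bound is optimal. It is attained if $\omega_n$ is the mixture, with
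weights $\delta$ and $1 - \delta$, of the states in which all $n$
particles occupy $f$, respectively a function orthogonal to $f$.

\section{Conclusions}

\noindent
We have traced the criterion for proper condensates back to the fact that
a finite shift of $a(f)$ changes $1 + N(f)$ at most by a bounded factor.
The field resolvents are averages of operators inducing such shifts, so
they cannot connect finite with infinite occupation of $f$. The only
property of the observables used in Sect.~2 is that they form a unital
C*-subalgebra of $\fR$ containing $A(f)$. The proof therefore applies
without change to the local algebras of observables and to $\fR$ itself.

\section*{Appendix}

\noindent
We show here that the common function in Proposition~\ref{p.main} cannot
be dispensed with. The preceding proofs do not depend on this example. A
related phenomenon was found by Schaflitzel \cite{Sch} in the
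decomposition of regular representations of the canonical commutation
relations into irreducible ones.

\medskip \noindent
\textit{Observation:} Let $\bO$ be open and non-empty. There is a state
$\omega$ on $\fA$ for which \eqref{e.crit} fails for every $f$, although
almost all components in \eqref{e.dec} contain a proper condensate
in~$\bO$.

\medskip
Choose orthonormal functions $e_I \in L^2(\bO)$, labeled by the half-open
dyadic intervals $I \subset [0,1)$ of lengths $|I| = 2^{-k}$, $k \geq 1$.
For $u \in [0,1)$ and $m \in \NN$, let $\Psi_{u,m} \in \cF$ be the unit
vector with $|I|^{-1}$ particles in $e_I$ whenever $u \in I$ and
$|I| \geq 2^{-m}$, and with no other particles. Let $\omega$ be a weak-$*$
limit point of the states
$\sigma_m = \int_0^1 \! du \,
\langle \Psi_{u,m}, \, \cdot \ \Psi_{u,m} \rangle$. One has
\[
\sigma_m(N(f)) = \sum_{|I| \geq 2^{-m}} |\langle e_I, f \rangle|^2
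\leq \|f\|^2 \, .
\]
Since $1 - \mu(\mu + N(f))^{-1} \leq N(f)/\mu$, every $f$ is regular
for $\omega$.

\medskip
Next we determine the occupation numbers in the components. Let
$Q_I \in \fA$ be the spectral projection of $N(e_I)$ for the eigenvalue
$|I|^{-1}$. For $2^{-l} \leq |I|$, let $V_{I,l} \in \fA$ be the product of
the projections onto the kernels of $N(e_J)$, where $J \subset I$ and
$|J| = 2^{-l}$. If $m \geq l$, both $Q_I$ and $1 - V_{I,l}$ multiply
$\Psi_{u,m}$ by $1$ for $u \in I$ and by $0$ otherwise. So $\omega$
vanishes on the countably many positive operators
\begin{equation} \label{e.null}
(Q_I + V_{I,l} - 1)^2 \, , \qquad
\Big( 1 - \sum_{|I| = 2^{-k}} Q_I \Big)^2 \, , \tag{A.1}
\end{equation}
and so does almost every component. Fix such a component $\varphi$, with
GNS representation $(\pi_\varphi, \cH_\varphi, \Omega_\varphi)$.

\medskip
For given $I$, let $P_l$ be the projection onto the span of the functions
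$e_J$ entering in $V_{I,l}$. The operator $V_{I,l}$ commutes with
$\phi((1 - P_l)g)$, and
$\|\phi(P_l g) V_{I,l}\| = 2^{-1/2} \|P_l g\|$. The $P_l$ being mutually
orthogonal, it follows that
\[
\| [R(\lambda,g), V_{I,l}] \| \leq 2^{1/2} \lambda^{-2} \, \| P_l g \|
\rightarrow 0 \, , \quad l \rightarrow \infty \, .
\]
Thus the weak limit points of $\pi_\varphi(V_{I,l})$ are central, hence
multiples of $1$. By \eqref{e.null} we have
$\pi_\varphi(Q_I)\Omega_\varphi =
(1 - \pi_\varphi(V_{I,l}))\Omega_\varphi$ for all these $l$, so
$\Omega_\varphi$ is an eigenvector of $\pi_\varphi(Q_I)$ and
$\varphi(Q_I) \in \{0,1\}$. Again by \eqref{e.null}, there is for each $k$
an interval $I_k$ of length $2^{-k}$ with $\varphi(Q_{I_k}) = 1$.

\medskip
Finally, put $f = \sum_k c_k \, e_{I_k} \in L^2(\bO)$ with $c_k = 1/(2k)$.
Since $\|f\| \leq 1$ and $\phi(f)^2 + \phi(if)^2 = 2N(f) + \|f\|^2$, we
have $A(f) \leq 2 \, (1 + \phi(f)^2)^{-1}$. In the Schr\"odinger
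representation of the mode $e_{I_k}$, the field $\phi(f)$ is the sum of
$c_k q$, where $q$ is the position operator, and a field operator of the
remaining modes. The operator $Q_{I_k}$ projects in this mode onto the
normalized Hermite function $H_n$ with $n = 2^k$. The classical bound
$\|H_n\|_\infty \leq C n^{-1/12}$ \cite[Sect.~8.91]{Sz} then gives
\[
\varphi(A(f)) = \varphi\big(Q_{I_k} A(f) \, Q_{I_k}\big)
\leq 2 \, \sup_{y \in \RR} \int \! dq \,
\frac{|H_n(q)|^2}{1 + (c_k q + y)^2}
\leq C' \, k \, 2^{-k/6} \, .
\]
As $k$ is arbitrary, $\pi_\varphi(A(f)) \, \Omega_\varphi = 0$, which
implies \eqref{e.def}. So $\varphi$ contains a proper condensate in $\bO$.

\end{document}
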